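\documentclass[12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ATR}{\mathsf{ATR}}
\newcommand{\ATRo}{\mathbf{ATR}_0}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\LPP}{\mathsf{LPP}}
\newcommand{\LFP}{\mathsf{LFP}}
\newcommand{\LCP}{\mathsf{LCP}}
\newcommand{\CNN}{\mathsf{C}_{\omega^\omega}}
\newcommand{\TI}{\Pi^1_1\text{-}\mathbf{TI}}
\newcommand{\rfn}{\mathrm{rfn}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\conv}{\mathord{\downarrow}}
\newcommand{\problem}[3]{\begin{center}\fbox{\parbox{0.92\linewidth}{#1\\
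  \textsf{Input}\quad #2\\ \textsf{Output}\quad #3}}\end{center}}

\title{Separating fixed points from arithmetical\\ transfinite recursion with two bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short diagonal proof of the theorem of Suzuki and Yokoyama that finding a fixed
point of a positive $\Sigma^0_2$ operator is not Weihrauch reducible to $\ATR_2$.
Any proposed reduction is wrong about one of the first two bits of the fixed point on a single
computable input. No hyperarithmetical theory is used.
We also give short proofs of their theorems on $\omega$-model reflection and on the hierarchy of
relativized least fixed point problems.
\end{abstract}

\section{Introduction}

In this paper, we give an elementary proof of a separation between two Weihrauch problems
at the level of Arithmetical Transfinite Recursion.

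The system $\ATRo$ asserts that the Turing jump can be iterated along every well-order.
Kihara, Marcone and Pauly \cite{KMP} studied this assertion as a Weihrauch problem.
In \cite{Goh}, Goh introduced its two-sided form $\ATR_2$, which accepts every linear order and
returns either a jump hierarchy or a descending sequence.
In \cite{Avigad}, Avigad proved that $\ATRo$ is equivalent to the existence of fixed points for
positive arithmetical operators. Suzuki and Yokoyama \cite{SY} showed that this equivalence is not
uniform. Their main separation theorem is
\[
  \FP(\Sigma^0_2)\not\leq_W\ATR_2,
\]
where $\FP(\Sigma^0_2)$ asks for a fixed point of a positive $\Sigma^0_2$ operator.

Their proof, the only one we know of, goes through the product $\ATR_2\times\ATR_2$.
They reduce $\ATR_2$ to $\FP(\Sigma^0_2)$, and show that $\FP(\Sigma^0_2)$ is parallelizable by
converting monotone formulas into positive ones with weak K\H{o}nig's lemma.
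They then prove $\ATR_2\times\ATR_2\not\leq_W\ATR_2$. This step uses that jump hierarchies along
computable well-orders are hyperarithmetical, that some computable linear order has neither a
hyperarithmetical descending sequence nor a hyperarithmetical jump hierarchy, and a limit
construction of Goh, Pauly and Valenti \cite{GPV}.

We diagonalize directly. Given a reduction, we write down an operator which refers to the linear
order that the reduction assigns to it. Bit $0$ of the fixed point defeats the reduction if this
order is well-founded, and bit $1$ defeats it otherwise.
Products, compactness, hyperarithmetical sets and pseudo-well-orders all disappear, and the limit
construction shrinks to one $\Sigma^0_2$ sentence.
In particular, the statement about $\ATR_2\times\ATR_2$ is bypassed rather than reproved.

Three ideas are borrowed. Making a recursion positive by recording a set together with its
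complement is the device of \cite{Avigad}, also used in \cite{SY}.
Comparing the last entries of finite descending sequences is the idea behind the construction in
\cite{GPV}. Self-referential inputs are a known tool for Weihrauch separations; see for example
Kihara and Pauly \cite{KP}.

\subsection*{Structure of this paper}
Section 2 fixes the definitions. Section 3 contains the entire proof of the separation
(Theorem \ref{main}), and does not depend on the later sections.

The abstract of \cite{SY} announces two further results, and we prove them as well.
Section 4 treats the upper bound given by $\omega$-model reflection, for which we keep the
original argument. Section 5 treats the hierarchy of relativized least fixed point problems, in
the sharper form due to Suzuki \cite{Suzuki}. The ideas there come from
\cite{Towsner,FSTY,SY,Suzuki}; we shorten the proof by drawing everything from one tree.
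Only textbook facts are quoted without proof.

\section{Preliminaries}

In this section, we recall the two problems to be compared.
Sets are identified with their characteristic functions. Tuples, sequences and functions are coded
by sets through the Cantor pairing function.

\begin{definition}[Weihrauch reductions]
A problem $\P$ assigns to each of its inputs $I\subseteq\omega$ a nonempty collection $\P(I)$ of
outputs. We write $\P\leq_W\Q$ if there are Turing functionals $\Phi,\Psi$ such that, for each
input $I$ of $\P$, the set $\Phi(I)$ is an input of $\Q$ and $\Psi(I,Y)\in\P(I)$ for all
$Y\in\Q(\Phi(I))$. Allowing arithmetical $\Phi,\Psi$ gives the relation $\leq_W^a$.
A problem is \emph{arithmetical} if its domain and its input-output relation are.
\end{definition}

\begin{definition}[Jump hierarchies]
Let $L$ be a linear order with field $|L|\subseteq\omega$ and let $B$ be a set.
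Put $D_a=\{(b,m):b<_La\}$, and let $\delta((a,m),H)$ be the formula
\[
 a\in|L|\land\bigl[(a\text{ is $L$-least}\land m\in B)\lor
 (a\text{ is not $L$-least}\land m\in(H\cap D_a)')\bigr].
\]
Here $m\in(H\cap D_a)'$ stands for a fixed $\Sigma^0_1$ definition of $m\in V'$ with each atom
$t\in V$ replaced by $t\in D_a\land t\in H$.
We call $H$ a jump hierarchy of $(L,B)$ if $H=\{x:\delta(x,H)\}$.
If $L$ is a well-order, there is exactly one such $H$.
\problem{$\ATR_2$}{A pair $(L,B)$ in which $L$ is a linear order.}
{An infinite $L$-descending sequence, or a jump hierarchy of $(L,B)$.}
We let each output carry a label saying which kind it is. This can only help a reduction to
$\ATR_2$.
\end{definition}

\begin{definition}[Positive operators]
A formula is $X$-positive if it is in negation normal form and contains no literal $t\notin X$.
An $X$-positive formula $\varphi(n,X,Y)$ and a set $A$ define the monotone operator
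$\Gamma(X)=\{n:\varphi(n,X,A)\}$, which has a fixed point by the Knaster--Tarski theorem.
\problem{$\FP(\Sigma^0_2)$}
{A pair $(A,e)$, where $e$ is the G\"odel number of an $X$-positive $\Sigma^0_2$ formula
$\varphi(n,X,Y)$.}
{A set $X$ with $X=\{n:\varphi(n,X,A)\}$.}
\end{definition}

The usual rules for moving and contracting quantifiers do not change the sign of any literal, so we
apply them freely to positive formulas.

\section{Fixed points for positive operators}

In this section, we prove the separation. We need two observations: a positive operator can carry
out a transfinite recursion, and it can refer to itself.

For a formula $\chi(H)$, obtain $\chi^*(P,N)$ from its negation normal form by replacing each
literal $t\in H$ with $t\in P$ and each literal $t\notin H$ with $t\in N$.
Then $\chi^*$ is positive in $P$ and $N$, and $\chi^*(H,\omega\setminus H)$ is equivalent to
$\chi(H)$. Given $(L,B)$, consider the equations
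\begin{equation}\label{rec}
  P=\{x:\delta^*(x,P,N)\},\qquad N=\{x:(\lnot\delta)^*(x,P,N)\}.
\end{equation}
Since $\delta$ is a Boolean combination of $\Sigma^0_1$ formulas, both right-hand sides are
$\Sigma^0_2$.

\begin{lemma}[Essentially Avigad \cite{Avigad}]\label{double}
Let $P,N$ satisfy \eqref{rec}. Call $a\in|L|$ \emph{bad} if some pair $(a,m)$ lies in both or in
neither of $P,N$. Then there is no $L$-least bad element. If no element is bad, then $P$ is a jump
hierarchy of $(L,B)$ and $N=\omega\setminus P$.
\end{lemma}
\begin{proof}
Suppose that nothing below $a$ is bad, so that $P$ and $N$ are complementary on $D_a$.
For $x=(a,m)$, the formula $\delta(x,H)$ mentions $H$ only in the form $t\in D_a\land t\in H$.
Hence \eqref{rec} gives
\[
  x\in P\leftrightarrow\delta(x,P),\qquad x\in N\leftrightarrow\lnot\delta(x,P).
\]
So $a$ is not bad. These equivalences also hold for $a\notin|L|$, so they hold for all $x$ if no
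element is bad.
\end{proof}

The next lemma is the usual diagonal lemma, with attention paid to positivity.

\begin{lemma}\label{diag}
Let $F$ be a Turing functional sending every input of $\FP(\Sigma^0_2)$ to a set, and let
$\psi(n,X,C)$ be an $X$-positive $\Sigma^0_2$ formula. Then some computable input $I$ of
$\FP(\Sigma^0_2)$ defines the operator $X\mapsto\{n:\psi(n,X,F(I))\}$.
\end{lemma}
\begin{proof}
Put $I_e=(\{e\},e)$. Take a bounded formula $K(e,t,i,s)$, monotone in $s$, such that
$\exists s\,K(e,t,i,s)$ holds exactly when $F(I_e)(t)\conv=i$.
Write $\psi$ as $\exists u\forall v\,\rho$ with $\rho$ bounded. Obtain $\widetilde\rho$ from $\rho$
by replacing the literals $t\in C$ and $t\notin C$ with $\lnot K(e,t,0,s)$ and $\lnot K(e,t,1,s)$
respectively. If $F(I_e)$ is a set $C$, then $\rho$ implies $\widetilde\rho$ for every $s$, and the
two agree for large $s$. So $\rho$ is equivalent to $\forall s\,\widetilde\rho$.

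Let $e_0$ be the G\"odel number of the $X$-positive $\Sigma^0_2$ formula
\[
  \varphi(n,X,Y)\equiv\exists e\,\exists u\,\forall v\,\forall s\,(e\in Y\land\widetilde\rho).
\]
Then $I=I_{e_0}$ is an input. Hence $F(I)$ is a set, and $\varphi(n,X,\{e_0\})$ is equivalent to
$\psi(n,X,F(I))$.
\end{proof}

\begin{theorem}[Suzuki and Yokoyama \cite{SY}]\label{main}
$\FP(\Sigma^0_2)\not\leq_W\ATR_2$.
\end{theorem}
\begin{proof}
Suppose there is a reduction. It sends an input $I$ to a pair $\Phi(I)=(L,B)$. It returns a fixed
point $\Psi(I,H)$ when given a jump hierarchy $H$, and a fixed point $\Theta(I,d)$ when given an
infinite descending sequence $d$.

Let $\chi(H)$ be a $\Sigma^0_1$ formula saying $\Psi(I,H)(0)\conv=0$.
For $i<2$, let $U_i$ be the set of last entries of those nonempty finite $L$-descending sequences
$\sigma$ with $\Theta(I,\sigma)(1)\conv=i$. The sets $U_i$ are $\Sigma^0_1$ in $I\oplus L$.
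Regard a set $X$ as two bits $X(0),X(1)$ followed by a join $P\oplus N$, and add to \eqref{rec} the
equations
\begin{align}
  X(0)=1&\iff\chi^*(P,N),\label{zero}\\
  X(1)=1&\iff(\exists a\in U_0)(\forall b\in U_1)\ b<_La.\label{one}
\end{align}
The right-hand sides of \eqref{rec}--\eqref{one} are $X$-positive and $\Sigma^0_2$ in the parameter
$I\oplus\Phi(I)$. By Lemma \ref{diag}, there is an input $I$ whose fixed points are exactly the
solutions of \eqref{rec}--\eqref{one} for this same $I$.

\medskip\noindent
\emph{Case 1: $L$ is well-founded.}
Let $H$ be the jump hierarchy of $(L,B)$, and consider the fixed point $X=\Psi(I,H)$.
By Lemma \ref{double} no element is bad, so $P=H$ and $N=\omega\setminus H$.
Now \eqref{zero} says that $X(0)=1$ if and only if $X(0)=0$, a contradiction.

\medskip\noindent
\emph{Case 2: $L$ has an infinite descending sequence $d$.}
The right-hand side of \eqref{one} does not mention $X$, so $X(1)$ has the same value $i$ in all
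fixed points. In particular $\Theta(I,d)(1)=i$, so $d(k)\in U_i$ for some $k$.

Every $b\in U_{1-i}$ satisfies $b<_Ld(k)$. Otherwise, the sequence witnessing $b\in U_{1-i}$,
followed by $d(k+1),d(k+2),\dots$, would be an infinite descending sequence from which $\Theta$
returns a fixed point with $X(1)=1-i$.

Thus an element of $U_i$ lies above all of $U_{1-i}$. So the right-hand side of \eqref{one} is true
if $i=0$ and false if $i=1$. Either way this contradicts $X(1)=i$.
\end{proof}

\begin{remark}
The theorem passes at once to every larger class of operators, such as the monotone $\Sigma^0_2$
operators or the positive $\Sigma^0_k$ operators for $k\geq2$.
\end{remark}

Lemma \ref{double} also gives the reduction in the other direction.

\begin{corollary}[\cite{Avigad,SY}]\label{strict}
$\ATR_2<_W\FP(\Sigma^0_2)$.
\end{corollary}
\begin{proof}
Given $(L,B)$, use $\FP(\Sigma^0_2)$ to solve \eqref{rec} together with
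\[
 X(0)=1\iff\forall x\,(x\in P\lor x\in N),\qquad X(1)=1\iff\exists x\,(x\in P\land x\in N).
\]
If $X(0)=1$ and $X(1)=0$, then $P$ is a jump hierarchy. Otherwise the bad elements form a nonempty
set with no least element. This set is uniformly c.e.\ in $X\oplus L$, so we can search it for a
descending sequence. Strictness is Theorem \ref{main}.
\end{proof}

\section{Omega-model reflection}

We have seen that $\ATR_2$ does not solve every arithmetical problem provable in $\ATRo$.
In this section, we turn to the problem introduced in \cite{SY} which does.

\begin{definition}
An \emph{effective model} $\M$ is a sequence $\langle M_i\rangle_i$ of sets, closed downward under
$\leq_T$, together with functions $f,g$ such that $M_{f(i)}=M_i'$ and $M_{g(i,j)}=M_i\oplus M_j$.
It is \emph{closed under} $\P$ if every input of $\P$ in $\M$ has an output in $\M$.
\problem{$\P^{\rfn}$}{A set $Z$.}
{An effective model closed under $\P$, and an index $e$ with $M_e=Z$.}
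The problem $(\P+\TI)^{\rfn}$ also requires the model to satisfy $\Pi^1_1$ transfinite induction.
We write $\P^{(k\text{-}\rfn)}$ for the result of applying $\bullet^{\rfn}$ to $\P$ $k$ times.
\end{definition}

By iterating $f$ and $g$, an effective model uniformly decides all arithmetical statements about
its members, given by their indices. So if the input-output relation of $\P$ is arithmetical, we
can search the model for an output, and $\P\leq_W\P^{\rfn}$.
Note also that $\P^{\rfn}$ is arithmetical whenever $\P$ is, and that an effective model closed
under $\P$ is closed under every $\Q\leq^a_W\P$.

\begin{theorem}[\cite{SY}]
Let $\P$ be a problem whose domain is given by a $\Pi^1_1$ formula $\theta$ and whose input-output
relation is given by an arithmetical formula $\eta$. If
$\forall X(\theta(X)\to\exists Y\eta(X,Y))$ holds in all $\omega$-models of $\ATRo$, then
$\P\leq_W\P^{\rfn}\leq_W\ATR_2^{\rfn}$.
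\end{theorem}
\begin{proof}
An effective model closed under $\ATR_2$ satisfies $\ATRo$. Since $\theta$ is downward absolute and
$\eta$ is absolute, the model is closed under $\P$.
\end{proof}

In \cite{SY}, the next lemma is derived from $\omega$-model incompleteness. It rests on a special
case of the theorem of Steel \cite{Steel} on descending sequences of degrees (see also Friedman
\cite{Friedman}), which we prove by the argument of Yablo's paradox.

\begin{lemma}\label{yablo}
If $\P$ is arithmetical, then $\P^{\rfn}\not\leq_W^a\P$.
\end{lemma}
\begin{proof}
Otherwise every effective model $\M$ closed under $\P$ is closed under $\P^{\rfn}$, and so has a
member which is again such a model. This is an arithmetical property, so $\M$ uniformly computes
the first such member $F(\M)$ and its jump. By the recursion theorem, there is a Turing functional
$G$ such that, for all these $\M$,
\[
 G(\M)=\begin{cases}1&\text{if }(\exists k\geq1)\ G(F^k(\M))\conv=0,\\0&\text{otherwise};\end{cases}
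\]
indeed, the condition is $\Sigma^0_1$ in $F(\M)$, uniformly in an index of $G$.
Fix one such $\M$ and put $c_k=G(F^k(\M))$. Then $c_k=0$ if and only if $c_l=1$ for all $l>k$.
So some $c_k$ is $0$. Then all later terms are $1$, which forces $c_{k+1}=0$, a contradiction.
\end{proof}

\section{Relativized least fixed points}

In this section, we obtain the hierarchy between $\ATR_2^{\rfn}$ and $\CNN$, the problem of finding
a path through an ill-founded tree on $\omega$. Throughout, $n\geq1$, and $\Delta^0_n(W)$ consists
of the sets and functions computable from $W^{(n-1)}$.

\begin{definition}
Let $\Omega$ be $\Pi^0_1$ or $\Sigma^0_2$.
\problem{$\Delta^0_n\LPP$}{A tree $T\subseteq\omega^{<\omega}$ and a path $p$ of $T$.}
{A path $q$ of $T$ such that no path in $\Delta^0_n(T\oplus p\oplus q)$ is lexicographically to its
left.}
\problem{$\Delta^0_n\LFP(\Omega)$}{A positive $\Omega$ formula and a parameter $A$, defining an
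operator $\Gamma$.}
{A fixed point $X$ of $\Gamma$ which properly contains no fixed point in $\Delta^0_n(A\oplus X)$.}
We call $X$ a \emph{closed point} if $\Gamma(X)\subseteq X$. Using closed points in place of fixed
points defines $\Delta^0_n\LCP(\Omega)$.
\end{definition}

\begin{lemma}[\cite{SY}]\label{prune}
$\Delta^0_n\LPP$ is Weihrauch reducible to both $\Delta^0_n\LFP(\Pi^0_1)$ and
$\Delta^0_n\LCP(\Pi^0_1)$.
\end{lemma}
\begin{proof}
With parameter $T\oplus p$, put
$\Gamma(X)=X\cup\{\sigma\in\omega^{<\omega}:\sigma\notin T\lor\forall k\,(\sigma*\langle k\rangle\in X)\}$.
Its closed points are its fixed points, and deleting the initial segments of a path of $T$ from a
closed point leaves a closed point. So an output $X$ contains no initial segment of any path in
$\Delta^0_n(T\oplus p\oplus X)$. As $p$ is such a path, the root is outside $X$. Each node outside
$X$ is in $T$ and has a child outside $X$. Always taking the least such child gives the required
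path $q\leq_TX$.
\end{proof}

The next construction is a version of those in \cite[Theorem 4.3]{Towsner} and
\cite[Lemma 2.4]{FSTY}. Its effective conclusion corresponds to the realizers of \cite{Suzuki}.

\begin{lemma}\label{tree}
From a set $Z$, one use of $\Delta^0_n\LPP$ yields a function $W$ and a uniformly $W$-computable
sequence $\M=\langle M_i\rangle_i$ with $M_0=Z$ and the following property.
Given a $\Pi^0_2$ formula $\pi(Y)$ with parameters from $\M$, the function $W$ uniformly decides
whether $\pi$ has a solution in $\Delta^0_n(W)$, and if so finds an $i$ with $\pi(M_i)$.
\end{lemma}
\begin{proof}
List these formulas effectively as $\pi_i(Y)\equiv\forall x\exists y\,\rho_i(x,y,Y)$ for $i\geq1$,
with $\rho_i$ bounded and mentioning only parameters $M_j$ with $j<i$.
Consider the $W\in\omega^\omega$ whose columns $W_i$ are as follows. First, $W_0=Z$, and we put
$M_0=Z$. For $i\geq1$, either
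\begin{itemize}
\item $W_i=1^\infty$, and we put $M_i=\varnothing$, or
\item $W_i=\langle0\rangle*(Y\oplus s)$ for a set $Y$ and a function $s$ with
$\forall x\,\rho_i(x,s(x),Y)$, and we put $M_i=Y$.
\end{itemize}
This condition is $\Pi^0_1$ in $Z$, so these $W$ are the paths of a tree computed from $Z$.
One path has $W_i=1^\infty$ for all $i\geq1$. Apply $\Delta^0_n\LPP$ and let $W$ be the output.

If $W_i(0)=0$, then $M_i\leq_TW$ solves $\pi_i$. Suppose that $W_i(0)=1$ although some
$Y\in\Delta^0_n(W)$ solves $\pi_i$. Replace column $i$ with $\langle0\rangle*(Y\oplus s)$, where $s$
picks least witnesses, and replace all later columns with $1^\infty$. The result is a path in
$\Delta^0_n(W)$. Pairing is increasing in each argument, so this path first differs from $W$ at
$(i,0)$, where it is smaller. This is a contradiction.
\end{proof}

\begin{lemma}\label{model}
Let $W$ and $\M$ be as in Lemma \ref{tree}. In (2)--(4), assume $n\geq2$.
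\begin{enumerate}
\item For a positive $\Sigma^0_2$ operator $\Gamma$ with parameter in $\M$, the function $W$
uniformly computes a closed point $X$ contained in every closed point in $\Delta^0_n(W)$.
It is a fixed point if $n\geq3$, or if $n=2$ and $\Gamma$ is $\Pi^0_1$.
\item $\M$ is an effective model, with $f,g$ computed uniformly from $W$, and $\M\models\TI$.
\item A $\Pi^0_{n+1}$ formula with a parameter $A\in\M$ that has a solution $X\leq_TW$ has a
solution in $\M$.
\item If $\M$ is closed under an arithmetical problem $\P$, then it is closed under $\P^{\rfn}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $X$ be the intersection of all closed points in $\Delta^0_n(W)$. By monotonicity, $X$ and
$\Gamma(X)$ are closed points. Since ``$\Gamma(Y)\subseteq Y$ and $x\notin Y$'' is $\Pi^0_2$,
Lemma \ref{tree} shows that $W$ computes $X$. In the listed cases $\Gamma(X)\in\Delta^0_n(W)$, and
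so $X\subseteq\Gamma(X)$.

(2) The conditions $Y=M_i'$, $Y=M_i\oplus M_j$ and ``the $e$-th machine computes $Y$ from $M_i$''
are $\Pi^0_2$, and their solutions lie in $\Delta^0_2(W)$. So $\M$ is an effective model.
Suppose that induction for a $\Pi^1_1$ formula fails in $\M$ along a linear order $L\in\M$.
The counterexamples form a nonempty set with no least element, and this set is c.e.\ in $W$.
Hence $W$ computes a descending sequence of $L$. By Lemma \ref{tree}, $\M$ contains one, so $L$ is
not a well-order in $\M$.

(3) The sequence $\langle(X\oplus A)^{(k)}\rangle_{k<n}$ lies in $\Delta^0_n(W)$. Being a sequence
of this form for some $X$ is a $\Pi^0_2$ condition, and by Post's theorem the given formula is a
$\Pi^0_2$ condition on its last term. Apply Lemma \ref{tree}.

(4) Let $A\in\M$. We claim that ``$\mathcal N\in\P^{\rfn}(A)$'' is $\Pi^0_2$.
The clauses saying that the functions $f,g$ of $\mathcal N$ are total and give jumps and joins, and
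that $N_e=A$, are $\Pi^0_2$. Given these, $\mathcal N$ decides arithmetical statements about its
members, so closure under $\leq_T$ and under $\P$ become $\Pi^0_2$ as well.
Now $\M$ itself, with an index for $A$, is a $W$-computable solution. Apply Lemma \ref{tree}.
\end{proof}

\begin{theorem}[\cite{SY,Suzuki}]\leavevmode
\begin{enumerate}
\item $\Delta^0_n\LPP\equiv_W\Delta^0_n\LCP(\Pi^0_1)\equiv_W\Delta^0_n\LCP(\Sigma^0_2)$.
These are equivalent to $\Delta^0_n\LFP(\Pi^0_1)$ if $n\geq2$, and to $\Delta^0_n\LFP(\Sigma^0_2)$
if $n\geq3$.
\item Let $(\P,\Q)$ be $(\ATR_2,\Delta^0_3\LPP)$ or $(\Delta^0_n\LPP,\Delta^0_{n+1}\LPP)$. For all $k$,
\[
 \P^{(k\text{-}\rfn)}\leq_W(\P^{(k\text{-}\rfn)}+\TI)^{\rfn}\leq_W\Q<_W\CNN
 \quad\text{and}\quad \Q\not\leq_W^a\P^{(k\text{-}\rfn)}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Combine Lemma \ref{prune} with Lemma \ref{model}(1), taking $Z$ to be the parameter of the
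operator.

(2) Use $\Q$ to obtain $W$ and $\M$ as in Lemma \ref{tree}. We check that $\M$ is closed under $\P$.
Let $\Gamma$ be a positive $\Sigma^0_2$ operator with parameter $A\in\M$, and take $X\leq_TW$ from
Lemma \ref{model}(1).

For the first pair, $X$ is a fixed point. This is a $\Pi^0_3$ property, so $\M$ contains a fixed
point by Lemma \ref{model}(3). Hence $\M$ is closed under $\ATR_2$ by Corollary \ref{strict}.
For the second pair, $X$ is an output of $\Delta^0_n\LCP(\Sigma^0_2)$. This is a $\Pi^0_{n+2}$
property, since ``the $e$-th machine computes a closed point from $(A\oplus X)^{(n-1)}$'' is
$\Pi^0_{n+1}$. Hence $\M$ contains an output by Lemma \ref{model}(3), applied at level $n+1$, and is
closed under $\Delta^0_n\LPP$ by (1).

By Lemma \ref{model}(2) and (4), $\M$ satisfies $\TI$ and is closed under every
$\P^{(k\text{-}\rfn)}$. This gives the second reduction, and the first holds because
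$\P^{(k\text{-}\rfn)}$ is arithmetical. Lemma \ref{yablo} now gives
$\Q\not\leq_W^a\P^{(k\text{-}\rfn)}$.
Finally, adding Skolem functions turns the outputs of an arithmetical problem into the paths of a
tree computed from the input. So every $\Delta^0_m\LPP$ reduces to $\CNN$, and strictly so because
these problems increase strictly with $m$.
\end{proof}

\section{Questions}

Case 2 of the proof of Theorem \ref{main} uses that $\Theta$ reads only a finite part of a
descending sequence. Thus our argument does not address the following question from \cite{SY}.

\begin{question}
Does Theorem \ref{main} remain true with $\leq_W^a$ in place of $\leq_W$?
\end{question}

\end{document}
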